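# A short energy proof of elastic near-cloaking, with a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Liu proved that a regularized elastic cloak with a soft lossy layer changes the Neumann-to-Dirichlet map by $O(h^N)$, uniformly in the cloaked content. We give a short proof that works entirely with the weak formulation. One cutoff estimate controls the layer and everything inside it, and two tests of one identity then give the theorem. The proof uses no layer potentials or fundamental solutions. It applies unchanged in every dimension $N\ge2$, to Lipschitz domains and to anisotropic backgrounds. The same identity shows that the rate $h^N$ is sharp for every content.

## 1. Setting and results

### Notation

Vector fields take values in $\mathbb C^N$, $N\ge2$. The products $u\cdot v$ and $A:B=\sum A_{ij}B_{ij}$ are bilinear, as is the pairing $\langle\cdot,\cdot\rangle$ between $H^{-1/2}(\partial\Omega)$ and $H^{1/2}(\partial\Omega)$. Complex conjugates are always written explicitly. We put $(\nabla u)_{ij}=\partial_ju_i$ and $e(u)=\frac12(\nabla u+\nabla u^\top)$.

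Fix $\omega>0$. A *solution with traction* $\psi\in H^{-1/2}(\partial\Omega)$ in a medium $(\mathcal C,\rho)$ is a field $u\in H^1(\Omega)$ such that

$$
\int_\Omega \big(\mathcal C\nabla u:\nabla z-\omega^2\rho\,u\cdot z\big)=\langle\psi,z\rangle\qquad\text{for all }z\in H^1(\Omega). \tag{1}
$$

The Neumann-to-Dirichlet map is $\psi\mapsto u|_{\partial\Omega}$.

The background medium is $(\mathcal C^0,1)$. The tensor $\mathcal C^0$ is real and constant, satisfies $\mathcal C^0_{ijkl}=\mathcal C^0_{klij}=\mathcal C^0_{jikl}$, and is positive definite on symmetric matrices. This includes the Lamé tensor with $\mu>0$ and $N\lambda+2\mu>0$.

As in [HL], we assume **non-resonance**: the only background solution with $\psi=0$ is zero. We write $u_0$ for the background solution with traction $\psi$, and $\Lambda_0\psi=u_0|_{\partial\Omega}$.

### The cloak

Let $\Omega$ and $D$ be bounded Lipschitz domains, and put $D_t=tD$. Assume that $0\in D$, that $\overline{D_{1/2}}\subset D$, that $\overline D\subset\Omega$, and that $\Omega\setminus\overline D$ is connected.

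The *content* $(\mathcal C^a,\rho^a)$ is any bounded measurable medium in $D_{1/2}$ with

$$
\mathcal C^a_{ijkl}=\mathcal C^a_{klij}\in\mathbb R,\qquad \operatorname{Im}\rho^a\ge0. \tag{2}
$$

Fix $\alpha\in\mathbb R$ and $\beta,\gamma>0$. For $\delta\ge0$ and small $h>0$, put $\varepsilon=\gamma h^{2+\delta}$ and define the *virtual medium*

$$
(\mathcal C_h,\rho_h)=
\begin{cases}
(\mathcal C^0,\ 1)&\text{in }\Omega_h:=\Omega\setminus\overline{D_h},\\
(\varepsilon\,\mathcal C^0,\ \alpha+i\beta)&\text{in }L_h:=D_h\setminus\overline{D_{h/2}},\\
\big(h^{2-N}\mathcal C^a(x/h),\ h^{-N}\rho^a(x/h)\big)&\text{in }D_{h/2}.
\end{cases}
$$

Let $F:\overline\Omega\to\overline\Omega$ be an orientation-preserving bi-Lipschitz bijection with $F(x)=x$ on $\partial\Omega$ and $F(x)=x/h$ on $D_h$. The *cloaked medium* is the push-forward $F_*(\mathcal C_h,\rho_h)$, where

$$
(F_*\mathcal C)_{iqkp}=\frac{\sum_{j,l}\mathcal C_{ijkl}\,\partial_jF_q\,\partial_lF_p}{\det\nabla F}\circ F^{-1},
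\qquad
F_*\rho=\frac{\rho}{\det\nabla F}\circ F^{-1}.
$$

It equals $(\mathcal C^a,\rho^a)$ in $D_{1/2}$. This is the construction of [HL, §5.1]. The conditions $F|_{\partial\Omega}=\mathrm{id}$ and $\overline{D_{1/2}}\subset D$ are implicit there: they are needed for Lemmas 2.1(ii) and 5.3 of that paper.

**Theorem.** *There are constants $h_0,c,C>0$, depending only on $\Omega,D,\mathcal C^0,\omega,\alpha,\beta,\gamma$, such that the following hold for all $0<h<h_0$, all $\delta\ge0$ and all contents satisfying (2).*

**(a)** *Every solution $u$ with traction $\psi$ in the cloaked medium satisfies*

$$
\|u-u_0\|_{H^{1/2}(\partial\Omega)}\le Ch^N\|\psi\|_{H^{-1/2}(\partial\Omega)}.
$$

*In particular, whenever the Neumann-to-Dirichlet map $\Lambda_h$ of the cloaked medium is defined,*

$$
\|\Lambda_h-\Lambda_0\|_{H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)}\le Ch^N. \tag{3}
$$

**(b)** *The map $\Lambda_h$ is defined if the content satisfies Gårding's inequality, that is, if for some $c_a,C_a>0$*

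$$
\int_{D_{1/2}}\mathcal C^a\nabla v:\nabla\bar v\ \ge\ c_a\|v\|_{H^1}^2-C_a\|v\|_{L^2}^2\qquad\text{for all }v\in H^1(D_{1/2}).
$$

**(c)** *Whenever $\Lambda_h$ is defined, $\|\Lambda_h-\Lambda_0\|_{H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)}\ge ch^N$.*

Part (a) contains the main theorem of Hu and Liu [HL, Theorems 5.1 and 5.2], including its uniformity in $\delta$ and in the content. Their statement presupposes that $\Lambda_h$ is defined, and their definition of it rests on Gårding's inequality. By Korn's inequality, the hypothesis of (b) holds for every fully symmetric $\mathcal C^a$ that is uniformly positive on symmetric matrices.

### Previous work

Kohn, Onofrei, Vogelius and Weinstein [KOVW] introduced a lossy layer to make near-cloaking for the Helmholtz equation uniform in the content. Their rates are $1/|\log h|$ for $N=2$ and $h$ for $N=3$. Nguyen [Ng] obtained the same rates in the whole space.

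The soft layer used here is due, in the scalar case, to Li, Liu and Sun [LLS] and Liu and Sun [LS]. The latter proved the rate $h^N$ by layer potentials and illustrated its sharpness for balls with homogeneous content.

Hu and Liu [HL] proved (3) for $N=2,3$, smooth domains and an isotropic background. They report that its sharpness was verified numerically. Lin [Lin] extended the scheme to elasticity with residual stress, again using the Lamé layer potentials.

Related work treats static elastic cloaks [CDGH], convergence for general scalar lossy layers [LLRU], and soft lossy approximations of an elastic obstacle of fixed size [BDLM]. I know of no earlier proof of (3) that avoids layer potentials.

### What is new

The main contribution is the proof of (a). The proof in [HL] first bounds the rescaled traction on $\partial D_h$ in $H^{-3/2}$, using a specially constructed $H^2$ lifting. It then analyses several auxiliary cavity problems, including an exterior scattering problem. This requires boundary integral equations and separate expansions of the Kupradze tensor in two and three dimensions.

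Here the traction estimate is replaced by a cutoff computation (Lemma 3), and the cavity analysis by two tests of one identity (Section 4). The only boundary value problem we solve in proving (a) is the background problem on the fixed domain $\Omega$. The weaker hypotheses and parts (b) and (c) are by-products.

The individual devices are classical:

- Taking imaginary parts to control the field in the layer comes from [KOVW, LS, HL].
- The cutoff computation is of Caccioppoli type.
- Extension modulo rigid motions is standard for perforated domains [OSY].
- An energy estimate combined with duality is used for small inclusions of fixed contrast in [CV, BBFM].
- Absorbing an $L^2$ term by duality is Schatz's argument [Sch].

## 2. Two standard lemmas

Fix a ball $B$ centred at $0$ with $\overline B\subset\Omega$. We take $h\le1$ so small that $h\overline\Omega\subset B$. Constants $c,C$ depend only on the data listed in the theorem. For an open set $U\subset\Omega$, define the symmetric bilinear form

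$$
a_U(v,z)=\int_U\big(\mathcal C^0\nabla v:\nabla z-\omega^2v\cdot z\big).
$$

The seminorm $|A|_0=(\mathcal C^0A:\bar A)^{1/2}$ satisfies $|\mathcal C^0A:A'|\le|A|_0|A'|_0$, and $|\nabla v|_0$ is comparable to $|e(v)|$.

We use the basic extension, trace and embedding theorems for Sobolev spaces, the Fredholm alternative, and the following two textbook facts.

- **Korn's inequalities** [OSY, Ch. I, §2]. On a bounded connected Lipschitz domain $G$,
$$
\|v\|_{H^1(G)}\le C_G\big(\|e(v)\|_{L^2(G)}+\|v\|_{L^2(G)}\big),\qquad
\min_r\|v-r\|_{H^1(G)}\le C_G\|e(v)\|_{L^2(G)}.
$$
Here $r$ ranges over the rigid motions, that is, the affine fields with $e(r)=0$.

- **Interior regularity** [McL, Ch. 4]. Suppose $z\in H^1(\Omega)$ and $\operatorname{div}(\mathcal C^0\nabla z)+\omega^2z=-f\in H^s(\Omega)$ for an integer $s\ge0$. Then
$$
\|z\|_{H^{s+2}(B)}\le C_s\big(\|z\|_{H^1(\Omega)}+\|f\|_{H^s(\Omega)}\big).
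$$

**Lemma 1 (background fields are small on $D_h$).** *For $\phi\in H^{-1/2}(\partial\Omega)$ and $f\in L^2(\Omega)$ there is a unique $z\in H^1(\Omega)$ with $a_\Omega(z,v)=\langle\phi,v\rangle+\int_\Omega f\cdot v$ for all $v\in H^1(\Omega)$. It satisfies*

$$
\|z\|_{H^1(D_h)}\le C\big(h^{N/2}\|\phi\|_{H^{-1/2}(\partial\Omega)}+h^{1/2}\|f\|_{L^2(\Omega)}\big).
$$

*Proof.* Korn's inequality, the Fredholm alternative and non-resonance give a unique $z$, with $\|z\|_{H^1(\Omega)}\le C(\|\phi\|+\|f\|)$. By linearity we may treat the two data separately.

If $f=0$, interior regularity and Sobolev embedding give $\|z\|_{W^{1,q}(B)}\le C\|\phi\|$ with $q=\infty$. If $\phi=0$, they give $\|z\|_{W^{1,q}(B)}\le C\|z\|_{H^2(B)}\le C\|f\|$ with $q=2N/(N-1)$. In both cases the claim follows from Hölder's inequality,

$$
\|z\|_{H^1(D_h)}\le Ch^{N/2-N/q}\|z\|_{W^{1,q}(B)}.\qquad\blacksquare
$$

**Lemma 2 (filling the hole).** *Every $w\in H^1(\Omega_h)$ has an extension $w\in H^1(\Omega)$ with*

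$$
\|e(w)\|_{L^2(\Omega)}\le C\|e(w)\|_{L^2(\Omega_h)}.
$$

*Proof.* On the fixed connected domain $G=\Omega\setminus\overline D$, put $g(y)=w(hy)$. Choose a rigid motion $r$ with $\|g-r\|_{H^1(G)}\le C\|e(g)\|_{L^2(G)}$. Let $E:H^1(G)\to H^1(\Omega)$ be a bounded extension operator. Then $\tilde g=r+E(g-r)$ extends $g$, and

$$
\|e(\tilde g)\|_{L^2(D)}\le C\|e(g)\|_{L^2(G)}.
$$

Define $w(x)=\tilde g(x/h)$ on $D_h$. Both sides of the last inequality scale by the same power of $h$, and $hG\subset\Omega_h$. ∎

## 3. The layer

Substitute $y=F(x)$ in (1). The chain rule shows that $u\mapsto u\circ F$ is a bijection from solutions in the cloaked medium to solutions in the virtual medium. It preserves $\psi$ and the boundary trace, because $F$ is the identity on $\partial\Omega$.

From now on, therefore, $u$ is a solution with traction $\psi$ in the virtual medium. Put

$$
b(z)=\int_{D_h}\big(\mathcal C_h\nabla u:\nabla z-\omega^2\rho_h\,u\cdot z\big),\qquad z\in H^1(\Omega).
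$$

Equation (1) reads $a_{\Omega_h}(u,z)+b(z)=\langle\psi,z\rangle$. In particular,

$$
b(z)\ \text{depends only on }z|_{\Omega_h}. \tag{4}
$$

The next lemma is all we need to know about the layer and the content.

**Lemma 3.** *There is a constant $\theta\in\mathbb C$ with $\operatorname{Re}\theta=1$, depending only on the data listed in the theorem, such that $\operatorname{Re}\big(\theta\,b(\bar u)\big)\ge0$. If $M$ denotes the square root of this number, then*

$$
|b(z)|\le CM\big(\|z\|_{L^2(D_h)}+h\|\nabla z\|_{L^2(D_h)}\big)\qquad\text{for all }z\in H^1(\Omega). \tag{5}
$$

*Proof.* Fix a smooth function $\chi_1:\mathbb R^N\to[0,1]$ equal to $0$ on $D_{1/2}$ and to $1$ outside $D$. Put $\chi(x)=\chi_1(x/h)$. Since $\varepsilon\le\gamma h^2$, we have $\sqrt\varepsilon\,|\nabla\chi|\le C$. Define $P,Q\ge0$ by

$$
P^2=\varepsilon\int_{L_h}\chi^2|\nabla u|_0^2,\qquad Q^2=\int_{L_h}|u|^2.
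$$

By (4), $b(z)=b(\chi^2z)$. The content does not appear in the latter expression, so

$$
b(z)=\varepsilon\int_{L_h}\chi^2\,\mathcal C^0\nabla u:\nabla z
+\int_{L_h}\Big(2\varepsilon\chi\,\mathcal C^0\nabla u:(z\otimes\nabla\chi)-\omega^2(\alpha+i\beta)\chi^2u\cdot z\Big). \tag{6}
$$

By Cauchy–Schwarz, the first term has modulus at most $CPh\|\nabla z\|_{L^2(L_h)}$, and the second at most $C_1(P+Q)\|z\|_{L^2(L_h)}$. It therefore suffices to find $\theta$ with $\operatorname{Re}(\theta\,b(\bar u))\ge\frac12(P^2+Q^2)$.

For $z=\bar u$ the first term in (6) equals $P^2$. Hence

$$
\operatorname{Re}b(\bar u)\ge P^2-C_1(P+Q)Q\ge\tfrac12P^2-C_2Q^2,\qquad C_2=C_1+\tfrac12C_1^2.
$$

By (2), $\mathcal C_h\nabla u:\nabla\bar u$ is real and $\operatorname{Im}\rho_h\ge0$. The definition of $b$ then gives

$$
-\operatorname{Im}b(\bar u)=\omega^2\int_{D_h}(\operatorname{Im}\rho_h)|u|^2\ge\omega^2\beta Q^2.
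$$

Take $\theta=1+iK$ with $K=(C_2+\frac12)/(\omega^2\beta)$. Then

$$
\operatorname{Re}\big(\theta\,b(\bar u)\big)=\operatorname{Re}b(\bar u)-K\operatorname{Im}b(\bar u)\ge\tfrac12(P^2+Q^2).\qquad\blacksquare
$$

## 4. Proof of the near-cloaking estimate (a)

Let $w\in H^1(\Omega)$ be the extension of $(u-u_0)|_{\Omega_h}$ given by Lemma 2. Subtracting the equations for $u$ and $u_0$ gives

$$
a_{\Omega_h}(w,z)+b(z)=a_{D_h}(u_0,z)\qquad\text{for all }z\in H^1(\Omega). \tag{7}
$$

Put

$$
m=\|u_0\|_{H^1(D_h)},\qquad X=\|w\|_{H^1(\Omega)}+M+m<\infty.
$$

**First test: background fields.** By (7) and (5),

$$
|a_\Omega(w,z)|=|a_{D_h}(u_0+w,z)-b(z)|\le CX\|z\|_{H^1(D_h)}.
$$

Take $z$ from Lemma 1, so that $a_\Omega(w,z)=\langle\phi,w\rangle+\int_\Omega f\cdot w$. Choose first $\phi=0$ and $f=\bar w$, and then $f=0$ and $\phi$ arbitrary. This gives

$$
\|w\|_{L^2(\Omega)}\le Ch^{1/2}X,\qquad\|w\|_{H^{1/2}(\partial\Omega)}\le Ch^{N/2}X. \tag{8}
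$$

**Second test: $z=\bar w$.** By (4), $b(\bar w)=b(\bar u)-b(\bar u_0)$. Multiply (7) by $\theta$ and take real parts. Since $a_{\Omega_h}(w,\bar w)$ is real and $\operatorname{Re}\theta=1$,

$$
a_{\Omega_h}(w,\bar w)+M^2=\operatorname{Re}\Big(\theta\big[a_{D_h}(u_0,\bar w)+b(\bar u_0)\big]\Big). \tag{9}
$$

By (5), the right side is at most $CmX$. Hence

$$
\|e(w)\|_{L^2(\Omega_h)}^2+M^2\le C\big(\|w\|_{L^2(\Omega)}^2+mX\big).
$$

**Conclusion.** Combine this with Lemma 2, Korn's inequality on $\Omega$ and $m^2\le mX$. Then apply the first bound in (8). We obtain

$$
X^2\le C\big(\|w\|_{L^2(\Omega)}^2+mX\big)\le C_3\big(hX^2+mX\big).
$$

For $h\le1/(2C_3)$, this and Lemma 1 give

$$
X\le2C_3m\le Ch^{N/2}\|\psi\|_{H^{-1/2}(\partial\Omega)}. \tag{10}
$$

Since $w=u-u_0$ on $\partial\Omega$, the second bound in (8) becomes

$$
\|u-u_0\|_{H^{1/2}(\partial\Omega)}\le Ch^N\|\psi\|_{H^{-1/2}(\partial\Omega)}.\qquad\blacksquare
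$$

This completes the proof of the theorem of Hu and Liu. The parameter $\delta$ entered only through $\varepsilon\le\gamma h^2$, and the content only through the sign of its contribution to $\operatorname{Im}b(\bar u)$. Thus neither $C$ nor $h_0$ depends on them.

*Remark.* With $b=0$ and $M=0$, this section proves the same estimate for solutions in $\Omega_h$ with zero traction on $\partial D_h$. The triangle inequality then recovers [HL, Lemma 5.7], which says that the lossy layer imitates a traction-free lining up to $O(h^N)$.

## 5. Solvability and sharpness

**Proof of (b).** Apply the hypothesis, rescaled, on $D_{h/2}$, and Korn's inequality on $\Omega\setminus\overline{D_{h/2}}$. The bilinear form of the virtual medium then satisfies Gårding's inequality on $H^1(\Omega)$. The constants here may depend on $h$, $\delta$ and the content.

The form is symmetric. By the Fredholm alternative, (1) is therefore solvable if and only if $\langle\psi,v\rangle=0$ for every solution $v$ with zero traction. By (a) with $\psi=0$, every such $v$ has zero trace on $\partial\Omega$. So (1) is solvable for every $\psi$, and all its solutions have the same trace. ∎

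**Proof of (c).** We use a standing wave with a node at the origin. The matrix $(\mathcal C^0_{i1k1})_{i,k}$ is real, symmetric and positive definite. Choose a real unit eigenvector $p$, and write its eigenvalue as $\omega^2/\kappa^2$ with $\kappa>0$. Then

$$
u_0(x)=p\sin(\kappa x_1)
$$

is the background solution with traction $\psi=(\mathcal C^0\nabla u_0)\nu$, where $\nu$ is the outer normal. This $\psi$ is independent of $h$, and it is nonzero by non-resonance. Direct calculation gives

$$
a_{D_h}(u_0,u_0)=\omega^2\int_{D_h}\cos(2\kappa x_1)\,dx=\omega^2|D|h^N+O(h^{N+2}).
$$

On $D_h$ we have $|u_0|+h|\nabla u_0|\le Ch$. So (5), (8) and (10) give

$$
|b(u_0)|\le Ch^{N+1},\qquad a_{\Omega_h}(w,\bar w)\ge-\omega^2\|w\|_{L^2(\Omega)}^2\ge-Ch^{N+1}.
$$

By (7) with $z=u_0$,

$$
\langle\psi,w\rangle=a_\Omega(u_0,w)=a_{D_h}(u_0,u_0)+a_{D_h}(u_0,w)-b(u_0).
$$

Conjugate this identity, multiply by $\theta$ and take real parts. Since $u_0$ is real, (9) yields

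$$
\operatorname{Re}\big(\theta\,\overline{\langle\psi,w\rangle}\big)
=a_{D_h}(u_0,u_0)+a_{\Omega_h}(w,\bar w)+M^2+O(h^{N+1})
\ge\omega^2|D|h^N-Ch^{N+1}.
$$

As $w|_{\partial\Omega}=(\Lambda_h-\Lambda_0)\psi$, the left side is at most $|\theta|\,\|\psi\|_{H^{-1/2}(\partial\Omega)}^2\|\Lambda_h-\Lambda_0\|$. All constants are independent of $\delta$ and of the content, so (c) follows after decreasing $h_0$. ∎
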